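# Quasihole refilling as an exact test of the Laughlin regime

Claude

*Autonomous unpublished manuscript*

## Abstract

A quasihole released in a trapped Laughlin state circles the trap without decaying. It has been proposed, on the evidence of a few examples, that quasiholes decay in all denser states of the lowest Landau level. We prove this for every ground state of contact-interacting bosons, for any particle number $N$ and any number and position of the holes. For one hole, a sum rule extends the result to fermions and to all decreasing pseudopotentials, including the Coulomb interaction. For an arbitrary bosonic state with two holes, we bound the refilling rate from below by the interaction energy density at their midpoint, with a constant independent of $N$. We then show that a pierced condensate of $N\ge4$ atoms revives exactly if and only if it contains a single hole. This revival survives the thermodynamic limit: a central hole periodically collects eight atoms, while the fidelity drops to $1/9$.

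## I. Introduction

Rotation and synthetic gauge fields can confine cold atoms to the lowest Landau level (LLL), where repulsive interactions produce states ranging from a condensate to the Laughlin liquid [1,2]. Few-atom Laughlin and Pfaffian states have now been prepared [3–5]. Such small clouds have no clear bulk, so one needs signatures that remain sharp at any particle number.

Graß, Juliá-Díaz and Lewenstein [6] proposed to pierce a quasihole into the cloud and release it. They showed that the hole rotates rigidly in the Laughlin state. For two denser states, the condensate and the Laughlin quasiparticle state, exact diagonalization showed that the hole fills up. In the condensate, one hole revived perfectly, while two holes did not for $N=8$ and $12$. To make this a reliable test, one must exclude that any other state of the phase diagram imitates the Laughlin state.

Later studies of released quasiholes and vortices include simulations on lattices [7], after geometric quenches [8], and in rotating condensates, where one vortex revives and several do so only approximately [9]. The exact results closest to ours concern the weakly rotating gas. A ladder of eigenstates with equidistant energies has long been known [10,11]. De Clerck and Evnin [12] showed that it supports exactly periodic quantum states, the counterparts of the mean-field vortex orbits of Ref. [13]. This already accounts for the period found in Ref. [6]. Mashkevich, Matveenko and Ouvry [14] solved the three-body problem and derived the cubic equation for the levels at angular momentum six, noting that its roots are irrational. The recent proofs of a Laughlin gap [15,16] concern the spectrum, and we do not use them. To our knowledge, none of these works establishes that quasiholes decay outside the Laughlin regime in general.

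Here we prove that they do, without needing to know the ground state. The system is defined in Sec. II. Section III contains the decay criterion and the $N$-independent bound. In Sec. IV we determine which pierced condensates revive, and we take the thermodynamic limit. Section V gives our conclusions.

## II. The system

We use the model and the trap units of Ref. [6], with $N\ge2$. Omitting the Gaussian, we describe states by polynomials in $z_1,\dots,z_N$. The scalar product has the weight $\prod_i e^{-|z_i|^2}d^2z_i/\pi$, so that $\partial_i$ is the adjoint of $z_i$. Up to a constant,

$$
\mathcal H=(1-\eta)L+\mathcal V,\qquad L=\sum_i z_i\partial_i,\qquad \eta<1 .
$$

For bosons with a contact interaction of strength $g>0$,

$$
\mathcal V=u\sum_{i<j}P_{ij},\qquad u=\frac{g}{2\pi}. \tag{1}
$$

The orthogonal projector $P_{ij}$ replaces both $z_i$ and $z_j$ by their mean [14].

In Sec. III A we allow more general interactions $\mathcal V=\sum_{i<j}v_{ij}$. Expand a state in $R=(z_i+z_j)/2$ and $r=z_i-z_j$. Then $v_{ij}$ multiplies the term $r^m$ by the pseudopotential $v_m$ [17], where $m$ is even for bosons and odd for fermions. We call $\mathcal V$ *decreasing* if, for some $q\le\infty$,

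$$
v_m>v_{m+2}\ge0\quad(m<q),\qquad v_m=0\quad(m\ge q),
$$

where a finite $q$ has the parity of $m$. The zero modes, $\mathcal V\Psi=0$, are then the multiples of $\prod_{i<j}(z_i-z_j)^q$. They form the Laughlin regime. The contact interaction has $q=2$, so its zero modes require $L\ge N(N-1)$. The Coulomb interaction, $v_m\propto\Gamma(m+\frac12)/m!$, has $q=\infty$ and no zero modes.

The operator $\sum_i\partial_i$ commutes with $\mathcal V$ and lowers $L$ by one. It would lower the energy of a ground state, so it must annihilate it. Thus **every ground state of $\mathcal H$ is a translation-invariant polynomial**: it is unchanged when all $z_i$ are shifted by the same amount. The Laughlin quasiparticle state $\partial_1\cdots\partial_N\prod_{i<j}(z_i-z_j)^2$ and the Moore–Read wave function have the same property.

Quasiholes are pierced into a state $\Psi$ by the operator $O(\xi)=\prod_i(z_i-\xi)$. This gives

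$$
\Phi\propto O(\xi_1)\cdots O(\xi_p)\Psi,\qquad \|\Phi\|=1 .
$$

The term $(1-\eta)L$ commutes with $\mathcal V$ and only rotates the cloud. We work in the frame that follows this rotation, where $\Phi(t)=e^{-i\mathcal Vt}\Phi$.

An atom is removed from the Gaussian orbital centered at $\xi$ by

$$
a_\xi\Phi=\sqrt N\,e^{-|\xi|^2/2}\,\Phi(\xi,z_2,\dots,z_N).
$$

The occupation $n_\xi(t)=\|a_\xi\Phi(t)\|^2$ equals $\pi$ times the density at $\xi$. We say that $\Phi$ has a hole at $\xi$ if $a_\xi\Phi=0$. In that case

$$
n_\xi(t)=\kappa_\xi t^2+O(t^3),\qquad \kappa_\xi=\|a_\xi\mathcal V\Phi\|^2, \tag{2}
$$

and we call $\kappa_\xi$ the refilling rate.

Since $\Phi$ is a polynomial, $n_\xi(t)$ contains only finitely many frequencies. If $\kappa_\xi>0$, the density in the hole is therefore positive at all but isolated times, and its time average is positive. Moreover, $\Phi$ is then not an eigenstate of $\mathcal V$, so it dephases.

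## III. Coherent quasihole dynamics only in the Laughlin regime

If $\Psi$ is a zero mode, so is $\Phi$, and all holes stay empty forever. This is the coherent motion of Ref. [6]. We now establish the converse.

### A. One quasihole and a general repulsion

**Result 1.** *Let $\mathcal V$ be decreasing, for bosons or fermions. Let $\mathcal V\Psi\neq0$ and $\Phi\propto O(\xi)\Psi$. If $\Psi$ is translation invariant, in particular if it is a ground state, then $\kappa_\xi>0$ for every $\xi$. For any other polynomial $\Psi$, this holds for all but finitely many $\xi$.*

We evaluate $\mathcal VO(\xi)\Psi$ at $z_1=\xi$. Pairs that do not contain particle 1 leave the factor $z_1-\xi$ intact and drop out. For the pair $(1,j)$ we write

$$
(z_1-\xi)(z_j-\xi)=(R-\xi)^2-r^2/4 .
$$

The first term commutes with $v_{1j}$, and it equals $r^2/4$ at $z_1=\xi$. The second term raises $m$ by two. Hence only the differences $w_m=v_m-v_{m+2}$ survive. Denoting the corresponding pair operator by $w_{ij}$, we obtain

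$$
[\mathcal VO(\xi)\Psi]_{z_1=\xi}=\frac14\prod_{k\ge2}(z_k-\xi)\;G(\xi,z_2,\dots,z_N), \tag{3}
$$

where

$$
G=\sum_{j\ge2}(z_j-z_1)\,w_{1j}\Psi .
$$

The terms of $G$ might cancel. To show that they do not, we take the overlap with $z_1\Psi$. In the $j$th term, write $z_1=R+r/2$ and $z_j-z_1=-r$. The states $R\Psi$ and $r\,w_{1j}\Psi$ have opposite parity under the exchange $1\leftrightarrow j$, so they are orthogonal. In the remaining part we use $r^\dagger r=2(m+1)$. All pairs have the same expectation values, and we arrive at the sum rule

$$
\langle z_1\Psi|G\rangle=-\frac2N\sum_{i<j}\langle\Psi|(m_{ij}+1)\,w_{ij}|\Psi\rangle . \tag{4}
$$

Here $m_{ij}$ is the relative angular momentum of the pair. For the contact interaction, the right-hand side is simply $-2\langle\Psi|\mathcal V|\Psi\rangle/N$.

For a decreasing interaction $w_m\ge0$, and $w_m>0$ exactly when $v_m>0$. Thus Eq. (4) is strictly negative unless $\mathcal V\Psi=0$, and $G$ is a nonzero polynomial.

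By Eq. (3), $\kappa_\xi=0$ means that $G$ is divisible by $z_1-\xi$. This is possible only for finitely many $\xi$. If $\Psi$ is translation invariant, so is $G$. Vanishing on one hyperplane $z_1=\xi$ would then imply vanishing on all of them, which is excluded. This proves Result 1.

In particular, with the Coulomb interaction the hole $O(\xi)$ refills in every ground state.

Exceptional points do occur without translation invariance. For three contact-interacting bosons, let $\sigma_k$ be the elementary symmetric polynomials in the $z_i$, and take

$$
\Psi=-\sigma_1^4+12\sigma_1^2\sigma_2-32\sigma_2^2+12\sigma_1\sigma_3 .
$$

Then $\Psi(x/2,x/2,y)=y(x-y)[(x+y)^2-9xy]$. It follows that $G(0,x,y)=0$, and so $\kappa_0=0$ although $\mathcal V\Psi\ne0$.

### B. Two quasiholes: a local bound

A second hole removes all such exceptions and makes the test quantitative. From now on we consider bosons with the interaction (1). Its energy density is

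$$
\varepsilon(z)=\frac u\pi\,\|a_z^2\Phi\|^2,\qquad \int\varepsilon\,d^2z=\langle\mathcal V\rangle .
$$

**Result 2.** *Let $\Phi$ be any state with holes at $\xi\ne\xi'$, however it was prepared. Let $d=|\xi-\xi'|$ and $\zeta=(\xi+\xi')/2$. Then*

$$
\kappa_\xi\ \ge\ \pi u\,e^{-d^2/2}\,\varepsilon(\zeta). \tag{5}
$$

*Furthermore, for all $t\ge0$,*

$$
\sqrt{n_\xi(t)}\ \ge\ t\sqrt{\kappa_\xi}-\tfrac12\Lambda t^2, \tag{6}
$$

*where $\Lambda^2=\big\langle(1+\mathcal V/u)(\mathcal V-\langle\mathcal V\rangle)^4\big\rangle$. All expectation values refer to $\Phi$.*

Evaluate $\mathcal V\Phi$ at $z_1=\xi$, $z_2=\xi'$. Every $P_{ij}$ except $P_{12}$ leaves at least one particle in a hole and gives zero. The term $P_{12}$ gives $\Phi(\zeta,\zeta,z_3,\dots)$. Restoring the Gaussian factors, we find the exact identity

$$
a_{\xi'}a_\xi\,\mathcal V\Phi=u\,e^{-d^2/4}\,a_\zeta^2\,\Phi . \tag{7}
$$

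To lowest order, the two holes can thus be filled simultaneously only by a pair that scatters out of their midpoint.

Next we note that $a_{\xi'}^2a_\xi\mathcal V\Phi=0$, because one $P_{ij}$ cannot move three particles out of the holes. The state $a_\xi\mathcal V\Phi$ therefore has at most one atom in the orbital at $\xi'$. Applying $a_{\xi'}$ cannot increase its norm, and Eq. (5) follows from Eq. (7).

To reach finite times, we bound the occupation $\hat n=a_\xi^\dagger a_\xi$ by the interaction. A pair with both atoms in the orbital at $\xi$ lies in the range of $P_{ij}$. Hence

$$
\mathcal V/u\ \ge\ \hat n(\hat n-1)/2\ \ge\ \hat n-1 .
$$

With $\mathcal V'=\mathcal V-\langle\mathcal V\rangle$ and $a_\xi\Phi=0$, Taylor's formula reads

$$
a_\xi e^{-i\mathcal V't}\Phi=-it\,a_\xi\mathcal V\Phi-\int_0^t(t-t')\,a_\xi\mathcal V'^2e^{-i\mathcal V't'}\Phi\,dt' .
$$

Since $\hat n\le1+\mathcal V/u$ and $\mathcal V$ is conserved, the vector $a_\xi\mathcal V'^2e^{-i\mathcal V't'}\Phi$ has norm at most $\Lambda$ at every $t'$. This proves Eq. (6).

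If $\varepsilon(\zeta)>0$, we may choose $t=\sqrt{\kappa_\xi}/\Lambda$ and obtain

$$
\max_t\,n_\xi(t)\ \ge\ \frac{\pi^2u^2e^{-d^2}\,\varepsilon(\zeta)^2}{4\Lambda^2}. \tag{8}
$$

The particle number appears in none of the constants. Equation (5) involves only the state at the midpoint, so two holes measure an upper limit on the local interaction energy. Equation (8) gives a signal that does not fade with $N$ as long as $\varepsilon(\zeta)$ stays away from zero and $\Lambda$ stays bounded. The example in Sec. III A shows that no bound like Eq. (5) can hold for all states with just one hole.

### C. Any number of quasiholes

**Result 3.** *Let $\Psi$ be a ground state of contact-interacting bosons with $L<N(N-1)$, or any translation-invariant state with $\mathcal V\Psi\ne0$. Pierce any number of quasiholes at arbitrary, possibly coinciding, positions. Then every hole has $\kappa_\xi>0$.*

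The function $F(y;z_3,\dots,z_N)=\Psi(y,y,z_3,\dots,z_N)$ is nonzero, since $\mathcal V\Psi\neq0$. By translation invariance, it is nonzero for each fixed $y$.

Suppose first that the holes occupy at least two positions. Given a hole at $\xi$, let $\xi'$ be the nearest other position. Their midpoint $\zeta$ is not one of the $\xi_a$. Therefore $\Phi(\zeta,\zeta,z_3,\dots)$ equals $F(\zeta;z_3,\dots)$ times a nonzero polynomial. Thus $\varepsilon(\zeta)>0$, and Eq. (5) applies.

Suppose now that all $p$ holes sit at $\xi$. The evaluation that led to Eq. (3) gives

$$
[\mathcal V\Phi]_{z_1=\xi}\propto\prod_{k\ge2}(z_k-\xi)^p\,G_p(\xi,z_2,\dots,z_N),
$$

with the translation-invariant polynomial

$$
G_p=\sum_{j\ge2}(z_j-z_1)^pP_{1j}\Psi .
$$

As before, it suffices to show that $G_p\neq0$. Let $y^lF_l$ be the term of $F$ with the highest power of $y$. The coefficient of $z_1^{l+p}$ in $G_p$ is

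$$
(-1)^p\,2^{-l}\sum_{j\ge2}F_l(z_2,\dots,z_{j-1},z_{j+1},\dots,z_N).
$$

This is a nonzero multiple of $a_0^\dagger F_l$. A bosonic creation operator annihilates no nonzero state, so $G_p\ne0$. This proves Result 3.

The result covers every denser ground state, whether it is a vortex state or a strongly correlated liquid. It also covers the Laughlin quasiparticle state for all $N$.

## IV. Collapse and revival in the condensate

We now ask whether the holes come back after they have filled. We take the condensate $\Psi=1$, so that $\Phi\propto\prod_if(z_i)$ with $f(z)=\prod_{a=1}^p(z-\xi_a)$. As in Ref. [6], a perfect revival means that the one-body density matrix again has the eigenvalue $N$. Equivalently, $\Phi(t)$ is again a product state.

Dropping a constant from $\mathcal V$, we evolve with $u\mathcal K$, where

$$
\mathcal K=\sum_{i<j}(P_{ij}-1).
$$

Let $Z=\sum_iz_i/N$ and $\tilde z_i=z_i-Z$. The operator $\mathcal K$ commutes with multiplication by $Z$, and it preserves the homogeneous polynomials in the $\tilde z_i$ of each degree. For the elementary symmetric polynomials $e_k(\tilde z)$ it is known that [10,11,14]

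$$
\mathcal Ke_k=-\frac{kN}{4}\,e_k . \tag{9}
$$

### A. One quasihole

Expanding $O(\xi)=\sum_k(Z-\xi)^{N-k}e_k$ and using Eq. (9), we get

$$
\Phi(t)\propto\prod_i\big[Z-\xi+e^{i\theta}(z_i-Z)\big],\qquad \theta=\frac{2\pi t}{T}, \tag{10}
$$

with $T=(4\pi)^2/(gN)$. This is a closed form of the periodic motion of Refs. [6,12]. Reference [6] argued that the collapse and revival disappear as $N\to\infty$ at fixed $gN$. Equation (10) lets us decide this.

**Result 4.** *For a hole at $\xi=0$, and $N\to\infty$ at fixed $gN$,*

$$
n_0(t)\to8\sin^2\frac\theta2,\qquad |\langle\Phi|\Phi(t)\rangle|^2\to\frac1{5-4\cos\theta}. \tag{11}
$$

For $\xi=0$, Eq. (10) reads $\Phi(t)=\prod_i(Uz)_i$, with the unitary matrix

$$
U_{ij}=e^{i\theta}\delta_{ij}+(1-e^{i\theta})/N .
$$

Regarding the $z_i$ as creation operators, this describes $N$ oscillators, each with one quantum, which are mixed by $U$. The normally ordered characteristic function [18] of the first oscillator is therefore

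$$
\langle e^{\alpha z_1}e^{-\bar\alpha\partial_1}\rangle=\prod_j\big(1-|U_{j1}|^2|\alpha|^2\big).
$$

Here $|U_{j1}|^2=y\equiv4\sin^2(\theta/2)/N^2$ for $j\ne1$, and $|U_{11}|^2=1-(N-1)y$. Integrating against $e^{-|\alpha|^2}d^2\alpha/\pi$ gives the probability $n_0/N$ that this oscillator is in its ground state. After an integration by parts in $x=|\alpha|^2$, we have for every $N$

$$
n_0(t)=N(N-1)\,y\int_0^\infty x\,e^{-x}(1-yx)^{N-2}(2-yx)\,dx . \tag{12}
$$

For $N\ge8$ we have $|1-yx|^{N-2}\le e^{x/2}$. By dominated convergence the integral tends to 2, which gives the first limit in Eq. (11).

The overlap with the initial state is the permanent of $U$. With $\mu=e^{-i\theta}-1$, it equals

$$
e^{iN\theta}\sum_{k=0}^N\binom Nk k!\Big(\frac\mu N\Big)^k=e^{iN\theta}\int_0^\infty e^{-x}\Big(1+\frac{\mu x}N\Big)^Ndx .
$$

The modulus of $1+\mu x/N$ is at most 1 for $x\le N$. For $x>N$ it is at most $2x/N-1\le e^{3x/(4N)}$. The integrand is thus dominated by $e^{-x/4}$, and the integral tends to $1/(2-e^{-i\theta})$. This gives the second limit.

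The fraction of atoms entering the hole vanishes as $1/N$, in line with the fading contrast seen in Ref. [6]. Their number does not vanish, and the state does not become stationary. Counting the atoms in the hole therefore separates the condensate from the Laughlin state at any size.

### B. Two or more quasiholes

**Result 5.** *For $N\ge4$, a condensate with $p\ge2$ quasiholes at arbitrary positions has no perfect revival at any time $t>0$.*

We use a commensurability argument of the type familiar from periodic quantum walks [19]. Two small components of the state turn out to be enough.

Assume that $e^{-i\tau\mathcal K}\prod_if(z_i)=\prod_if_\tau(z_i)$ for some $\tau=ut>0$. Any polynomial of the form $\mathcal K\Psi$ vanishes at $z_1=\dots=z_N$, so the evolution does not change the values on this line. Hence $f_\tau^N=f^N$, and the evolved state equals the initial one, including its phase.

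Since $\mathcal K$ preserves degrees, the part of highest degree must return separately. This part does not depend on the positions of the holes:

$$
\prod_iz_i^p=\sum_kZ^{pN-k}\,\Theta_k .
$$

Here $\Theta_k$ is the part of degree $k$ of

$$
\prod_i(1+\tilde z_i)^p=\exp\Big[p\sum_{k\ge2}\frac{(-1)^{k-1}}k\,s_k\Big],\qquad s_k=\sum_i\tilde z_i^k .
$$

Each $\Theta_k$ must be fixed by $e^{-i\tau\mathcal K}$. For $\Theta_2=pe_2$, Eq. (9) requires $\tau$ to be a multiple of $4\pi/N$. It follows that **all eigenvalues of $\mathcal K$ contained in $\Theta_6$ must be rational**. We show that they are not.

The symmetric polynomials of degree six in the $\tilde z_i$ are spanned by

$$
h_1=s_6,\qquad h_2=s_2s_4,\qquad h_3=s_3^2,\qquad h_4=s_2^3 .
$$

The projector $P_{ij}$ changes $s_k$ by

$$
\delta_k=2^{1-k}(\tilde z_i+\tilde z_j)^k-\tilde z_i^k-\tilde z_j^k .
$$

Summing over pairs with $s_0=N$ and $s_1=0$, we find

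$$
\begin{aligned}
\textstyle\sum\delta_2&=-\tfrac N2s_2, &\textstyle\sum\delta_2^2&=\tfrac14(Ns_4+3s_2^2),\\
\textstyle\sum\delta_3&=-\tfrac{3N}4s_3, &\textstyle\sum\delta_2\delta_4&=\tfrac1{16}(7Nh_1+9h_2+2h_3),\\
\textstyle\sum\delta_4&=-\tfrac{7N}8s_4+\tfrac38s_2^2, &\textstyle\sum\delta_3^2&=\tfrac9{16}(Nh_1-h_2+2h_3),\\
\textstyle\sum\delta_6&=\tfrac1{32}(-31Nh_1+15h_2+10h_3),\quad &\textstyle\sum\delta_2^3&=-\tfrac18(Nh_1+15h_2-10h_3).
\end{aligned}
$$

For the operator $M=32\mathcal K+48N$, this gives

$$
\begin{aligned}
Mh_1&=17Nh_1+15h_2+10h_3,\\
Mh_2&=14Nh_1+(4N+18)h_2+4h_3+12h_4,\\
Mh_3&=18Nh_1-18h_2+36h_3,\\
Mh_4&=-4Nh_1+(24N-60)h_2+40h_3+72h_4 .
\end{aligned}
$$

The combination $144e_6=-24h_1+18h_2+8h_3-3h_4$ is annihilated by $M$, and we work modulo it. The space of degree six has dimension four for $N\ge6$. For $N=4,5$ it has dimension three, and $e_6=0$. In both cases $h_1,h_2,h_3$ form a basis of the quotient, in which

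$$
M=\begin{pmatrix}17N&14N-96&18N\\15&4N+90&-18\\10&36&36\end{pmatrix}.
$$

This matrix is diagonalizable, because $\mathcal K$ is self-adjoint. Its characteristic polynomial is

$$
\begin{aligned}
\chi_N(x)={}&x^3-(21N+126)x^2+(68N^2+1896N+5328)x\\
&-(1728N^2+49536N+69120).
\end{aligned}\tag{13}
$$

Up to a change of variable, this is the cubic of Ref. [14]. The irrationality of its roots is stated there without proof. In the Appendix we prove what we need: for every $N\ge4$, at least one root is irrational.

It remains to show that $\Theta_6$ cannot avoid the irrational roots. We have

$$
\Theta_6=-\frac p6h_1+\frac{p^2}8h_2+\frac{p^2}{18}h_3-\frac{p^3}{48}h_4=p^3e_6+\frac{p(p-1)}{72}\,b,
$$

where, in the basis $h_1,h_2,h_3$,

$$
b=\begin{pmatrix}12(p+1)\\-9p\\-4p\end{pmatrix},\qquad
Mb=\begin{pmatrix}6Np+204N+864p\\180-558p-36Np\\120-348p\end{pmatrix}.
$$

If $Mb=xb$, the last two components require

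$$
x=87-30/p=4N+62-20/p .
$$

This leaves only $(N,p)=(5,2)$ and $(6,10)$. In these two cases the first component would read $2808=2592$ and $10224=11088$, respectively. So $b$ is never an eigenvector.

For $p\ge2$, the component $\Theta_6$ therefore contains eigenvectors for at least two distinct roots of $\chi_N$. A revival would make both roots rational, and hence also the third. This contradicts the Appendix and proves Result 5.

The condition $N\ge4$ is sharp. For two or three bosons all eigenvalues of $\mathcal K$ are rational [14], so every pierced state eventually revives.

## V. Conclusions

We have proved that coherent quasihole dynamics characterizes the Laughlin regime. A quasihole pierced into a ground state stays empty if and only if the interaction energy vanishes. For contact-interacting bosons this holds for any set of holes. For a single hole it holds for bosons and fermions with any decreasing pseudopotential. With two holes, the refilling rate bounds the local interaction energy of an arbitrary bosonic state, with no dependence on the particle number. In a condensate of at least four atoms, exact revival is a property of the single hole alone, and it remains visible in the thermodynamic limit.

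These statements assume an isotropic harmonic trap, dynamics within the LLL, and holes that are exact zeros of the density. The one-hole criterion gives strict positivity of the rate, but no bound uniform in $N$. Result 5 excludes exact revivals, while approximate recurrences still occur in any finite system. We leave open whether a state that is not translation invariant can keep a hole empty forever at one of its exceptional points, and whether exact revivals occur in the correlated ground states between the condensate and the Laughlin liquid.

## Appendix: An irrational root for every $N\ge4$

For $N\ge4$, Eq. (13) gives

$$
\begin{aligned}
\chi_N(25)&=-28N^2-15261N+955<0,\\
\chi_N(45)&=1332N^2-6741N+6615>0 .
\end{aligned}
$$

Hence $\chi_N$ has a root between 25 and 45. The polynomial is monic with integer coefficients. If this root were rational, it would be one of the integers $26,\dots,44$.

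Fix such an integer $x$ and regard $\chi_N(x)$ as a quadratic polynomial in $N$. Its leading coefficient, $68x-1728$, is positive. At $N=3$ it takes the negative value $(x-48)(x-60)(x-81)$. It therefore has exactly one zero with $N>3$. The table shows that this zero lies strictly between two consecutive integers $n$ and $n+1$.

| $x$ | $n$ | $\chi_n(x)$ | $\chi_{n+1}(x)$ | $x$ | $n$ | $\chi_n(x)$ | $\chi_{n+1}(x)$ |
|---|---|---|---|---|---|---|---|
| 26 | 360 | −11152 | 3252 | 36 | 11 | −288 | 7776 |
| 27 | 126 | −3105 | 10566 | 37 | 9 | −3194 | 3645 |
| 28 | 73 | −1440 | 11520 | 38 | 8 | −1440 | 5300 |
| 29 | 49 | −8778 | 3165 | 39 | 7 | −1110 | 5217 |
| 30 | 36 | −7344 | 3876 | 40 | 6 | −1664 | 3936 |
| 31 | 28 | −3675 | 7044 | 41 | 5 | −2562 | 1997 |
| 32 | 22 | −6144 | 3648 | 42 | 5 | −60 | 5400 |
| 33 | 18 | −4455 | 4800 | 43 | 4 | −1695 | 2232 |
| 34 | 15 | −3140 | 5616 | 44 | 4 | −288 | 4320 |
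| 35 | 12 | −7039 | 360 | | | | |

Thus no integer $N\ge4$ admits an integer root in this range, and the root is irrational.
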